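\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{kkt}{KKT conditions}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\cost}{\textnormal{cost}}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\ALG}{\textnormal{ALG}}

\title{Chasing Small Sets with One Convex Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coester and Tudose recently proved that sets of at most $k$ points can be chased in any metric space with deterministic competitive ratio $O(2^k)$, which is optimal. We give a short proof of their theorem with a different algorithm. Our potential is the value of one convex program on the shortest path tree of the instance, and the algorithm moves greedily with respect to it. The analysis needs no recursion on subtrees, no invariant, and no case distinction on how the tree changes. The factor $2^k$ has a single source: if none of $k$ numbers is much larger than the sum of its predecessors, then their total is $O(2^k)$.
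\end{abstract}

\section{Introduction}

\paragraph{Problem definition.}
An instance of small set chasing, or metrical service systems~\cite{CL91}, consists of a metric space $(M,d)$, a starting point $s_0\in M$, and nonempty sets $S_1,\dots,S_T\subseteq M$ of at most $k$ points each. The sets arrive one at a time. On seeing $S_t$, an online algorithm $\ALG$, which knows neither $k$ nor $T$, must pick a point $s_t\in S_t$. Its cost is $\cost(\ALG)=\sum_{t=1}^T d(s_{t-1},s_t)$. Let $\OPT_t$ be the least cost at which the first $t$ requests can be served offline from $s_0$. We call $\ALG$ $\rho$-competitive if $\cost(\ALG)\le\rho\cdot\OPT_T$ on every instance, with no additive constant.

\paragraph{Related work on deterministic algorithms.}
Fiat et al.~\cite{FFK98} showed that the problem is equivalent to traversing layered graphs of width $k$~\cite{PY91}, and that its competitive ratio lies between $2^{k-2}$ and $O(9^k)$. Ramesh~\cite{Ram95} lowered the upper bound to $O(k^32^k)$, and Burley~\cite{Bur96} to $O(k2^k)$. The optimal order $O(2^k)$ was reached by Coester and Tudose~\cite{CT26}, whose proof is the only earlier one that we know of.

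That proof passes to a game on a binary tree whose leaves grow, fork and get deleted. It runs a doubling strategy at each branching node, with a threshold that depends on the level of the node, and analyzes it with a recursively defined potential. Deletions change the levels, which calls for two repairs: some terms of the potential are capped (\emph{forgetting}), and some edges are stretched (\emph{imbalancing}). Each of the three operations then has its own analysis, and a further argument bounds the accumulated stretch.

\paragraph{Randomized algorithms and convex potentials.}
Against an oblivious adversary, the randomized competitive ratio is $\Theta(k^2)$~\cite{BCR22,BCR23}. The upper bound, by Bubeck, Coester and Rabani, controls a flow on a tree with an entropic regularizer. For collective tree exploration, Cosson and Massouli\'e~\cite{CM24,CM26} round the flow that minimizes a quadratic or power regularizer. Our proof brings this use of convexity to deterministic set chasing.

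\subsection{Our results}

We give a new proof of the main theorem of~\cite{CT26}.

\begin{theorem}\label{th:main}
Sets of cardinality at most $k$ can be chased in every metric space by a deterministic $O(2^k)$-competitive algorithm that does not know $k$.
\end{theorem}

The only outside result that we use is the Karush--Kuhn--Tucker (KKT) theorem. We have not optimized the constant: our ratio is $6750\cdot2^k$, whereas the estimates in~\cite{CT26} give $960\cdot2^k$. We do not revisit the other results of that paper, namely its lower bounds, the exact ratio for $k=3$, and the extension to evolving trees of depth $k$.

\subsection{Overview of techniques}

As in~\cite{CT26}, we work on a tree and look for a potential that increases enough to pay for each move, yet never exceeds $O(2^k)\cdot\OPT_t$. Ours is the best profit in the following problem. We give each edge $e$ a \emph{load} $y_e\ge0$, which makes the fraction $y_e/(1+y_e)$ of its length count. We earn $N=\Theta(2^k)$ times the counted distance from the root to the current request. For the load on $e$ we pay $y_e^2/2+y_e$ per unit of length, except that the linear term is waived on the path from the root to the algorithm.

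The profit is at most $N\cdot\OPT_t$, and a new request cannot lower it, because the old loads remain available. This one observation covers growth, forks and deletions alike. It remains to find a requested point such that moving there raises the profit by enough to pay for the move.

The optimality conditions provide a flow of value $N$ from the root to the requested points, with about $y_e^3$ units on edge $e$. We list these points, starting with those whose root paths follow the algorithm's path the longest. As $N$ is a large multiple of $2^k$, one of them receives noticeably more flow than all earlier ones together. The edges gained by moving to this point therefore have higher loads than the edges given up, and the change in the waived term pays for the move.

Several ingredients have precedents. Choosing moves greedily against a potential is standard; see, e.g.,~\cite{BBK94}. Cosson and Massouli\'e~\cite{CM26} use the value of a convex flow problem as a potential, and use its optimality conditions to reweight the tree so that all leaves have the same height. Our program is of the dual kind, with the flow appearing as its multipliers. The cubes play the role of the thresholds of~\cite{CT26}, which approach $1$ geometrically towards the root: a constant gap between two loads is a relative gap of $O(f^{-1/3})$ between flows of size $f$. What we add is the dependence of the program on the algorithm's position, and the exchange argument of Claim~\ref{cl:move}. Because of these, we never need to track how the flow changes over time.

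\subsection{Shortest path tree}

We recall the reduction to trees of~\cite{FFK98}, with proof. Let $S_0=\{s_0\}$. We build online a rooted tree whose $t$-th \emph{layer} is $L_t=S_t\times\{t\}$. For a node $v$, let $P_v$ be the set of edges between the root and $v$. Edge $e$ has length $w_e\ge0$, and $w(P)=\sum_{e\in P}w_e$.

When $S_t$ arrives, attach each node $(x,t)\in L_t$, by an edge of length $d(z,x)$, to a node $p=(z,t-1)\in L_{t-1}$ that minimizes $w(P_p)+d(z,x)$. Nothing is ever removed. Serving $S_t$ amounts to choosing a node $a_t\in L_t$, and $a_0$ is the root.

\begin{lemma}\label{lem:tree}
We have $\OPT_t=\min_{v\in L_t}w(P_v)$ for all $t$, and
\[
\cost(\ALG)\le2\sum_{t=1}^T w(P_{a_t}\setminus P_{a_{t-1}}).
\]
\end{lemma}

\begin{proof}
By induction on $t$, the length $w(P_{(x,t)})$ is the least cost of serving the first $t$ requests and ending at $x$. This gives the first statement. By the triangle inequality, $d(s_{t-1},s_t)$ is at most the distance between $a_{t-1}$ and $a_t$ in the tree, which equals
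\[
2w(P_{a_t}\setminus P_{a_{t-1}})+w(P_{a_{t-1}})-w(P_{a_t}).
\]
Summed over $t$, the last two terms telescope to $-w(P_{a_T})\le0$.
\end{proof}

\section{Notation}

Let $G_t$ be the tree on the layers $L_0,\dots,L_t$, and let $E_t$ be its edge set. Given loads $y\in[0,\infty)^{E_t}$, the \emph{height} of a node $v$ of $G_t$ is
\[
h_y(v)=\sum_{e\in P_v}w_e\,\frac{y_e}{1+y_e}.
\]
Thus $0\le h_y(v)\le w(P_v)$, and $h_y(v)$ is concave in $y$. We also set
\[
k_t=\max_{0\le i\le t}|S_i|\qquad\text{and}\qquad N_t=15^3\cdot2^{k_t}.
\]
The next lemma is the reason for this choice of $N_t$.

\begin{lemma}\label{lem:doubling}
If $m_1,\dots,m_n\ge0$ have sum at least $15^3\cdot2^n$, then there is an index $j$ with
\[
m_j^{1/3}\ge(m_1+\dots+m_{j-1})^{1/3}+3.
\]
\end{lemma}

\begin{proof}
Let $u_j=(m_1+\dots+m_j)^{1/3}$, so $u_0=0$. If there is no such index, then $u_j^3=u_{j-1}^3+m_j\le2(u_{j-1}+3)^3$, and so $u_j\le2^{1/3}(u_{j-1}+3)$, for all $j$. Since $2^{-1/3}<4/5$, we get the contradiction
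\[
u_n\le3\sum_{j=1}^n2^{j/3}<\frac{3\cdot2^{n/3}}{1-2^{-1/3}}<15\cdot2^{n/3}.\qedhere
\]
\end{proof}

\section{The algorithm}

\subsection{Potential}

For any node $a$ of $G_t$, not necessarily in the last layer, define
\begin{align}
F_t(a,y)&=N_t\min_{v\in L_t}h_y(v)-\frac12\sum_{e\in E_t}w_ey_e^2-\sum_{e\in E_t\setminus P_a}w_ey_e,\label{eq:F}\\
\Phi_t(a)&=\max_{y\ge0}F_t(a,y).\notag
\end{align}
The maximum is attained. Indeed, $F_t(a,\cdot)$ is continuous, does not depend on the coordinates with $w_e=0$, and tends to $-\infty$ as the norm of the other coordinates grows. Since $G_0$ has no edges, $\Phi_0(a_0)=0$.

\subsection{Algorithm description}

When $S_t$ arrives, $\ALG$ extends the tree and moves from $a_{t-1}$ to a node
\[
a_t\in\operatorname*{arg\,max}_{b\in L_t}\ \bigl(\Phi_t(b)-w(P_b\setminus P_{a_{t-1}})\bigr).
\]
Ties, here and in the construction of the tree, are broken by any fixed rule. The choice of $a_t$ uses only $s_0$ and $S_1,\dots,S_t$.

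\subsection{Analysis}

\subsubsection{Bounding the potential}

\begin{claim}\label{cl:bounds}
Let $t\ge1$. Then $\Phi_t(a)\le N_t\OPT_t$ for every node $a$ of $G_t$, and $\Phi_t(a)\ge\Phi_{t-1}(a)$ for every node $a$ of $G_{t-1}$.
\end{claim}

\begin{proof}
For all $y\ge0$ we have $F_t(a,y)\le N_t\min_{v\in L_t}w(P_v)=N_t\OPT_t$, by Lemma~\ref{lem:tree}. For the second statement, extend a maximizer of $F_{t-1}(a,\cdot)$ by load $0$ on the new edges. The two sums in~\eqref{eq:F} are unchanged. The first term does not decrease, because each node of $L_t$ has the same height as its parent in $L_{t-1}$, and $N_t\ge N_{t-1}$.
\end{proof}

\subsubsection{Optimal loads}

We use the following textbook statement~\cite[Section~5.5.3]{BV04}.

\begin{kkt}
Let $g_0,g_1,\dots,g_q$ be concave differentiable functions on an open convex subset of $\reals^p$, and suppose that $g_1,\dots,g_q$ are all positive at some point. If $z$ maximizes $g_0$ subject to $g_1,\dots,g_q\ge0$, then there are multipliers $\lambda_1,\dots,\lambda_q\ge0$ such that $\nabla g_0(z)+\sum_{i=1}^q\lambda_i\nabla g_i(z)=0$, and $\lambda_i=0$ whenever $g_i(z)>0$.
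\end{kkt}

\begin{claim}\label{cl:flow}
Let $t\ge1$ and let $a$ be a node of $G_t$. There are a maximizer $y$ of $F_t(a,\cdot)$ and masses $\mu_v\ge0$ for $v\in L_t$, of total $N_t$, such that
\begin{enumerate}
\item[(i)] on every edge $e$, the \emph{flow} $f_e=\sum_{v\in L_t:\,e\in P_v}\mu_v$ satisfies $y_e\le f_e^{1/3}\le y_e+1$;
\item[(ii)] $h_y(a)\le h_y(v)$ for every $v\in L_t$.
\end{enumerate}
\end{claim}

\begin{proof}
Take a maximizer $y$ and let $H=\min_{v\in L_t}h_y(v)$. Then $(y,H)$ maximizes
\[
N_tH-\frac12\sum_{e\in E_t}w_ey_e^2-\sum_{e\in E_t\setminus P_a}w_ey_e
\]
subject to $y_e\ge0$ for $e\in E_t$ and $h_y(v)-H\ge0$ for $v\in L_t$. These functions are concave and differentiable on $(-1,\infty)^{E_t}\times\reals$, and all constraints are strict at $y\equiv1$, $H=-1$. So the KKT conditions apply.

Let $\mu_v$ be the multiplier of the constraint for $v$; then $\mu_v>0$ implies $h_y(v)=H$. The derivative in $H$ gives $\sum_v\mu_v=N_t$. If $w_e>0$, the derivative in $y_e$ gives
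\[
\frac{f_e}{(1+y_e)^2}\le y_e+\mathbf 1[e\notin P_a],\qquad\text{with equality if }y_e>0.
\]
The inequality yields $f_e\le(y_e+1)^3$. The equality yields $f_e\ge y_e^3$, which is also true when $y_e=0$. If $w_e=0$, then $y_e$ affects neither $F_t$ nor any height, and we reset it to $f_e^{1/3}$. This proves (i).

The edges of $P_a$ with positive flow form a possibly empty prefix of $P_a$, and this prefix is contained in $P_v$ for some $v$ with $\mu_v>0$. By (i), the other edges of $P_a$ have load $0$. Hence $h_y(a)\le h_y(v)=H$, which proves (ii).
\end{proof}

\subsubsection{Paying for the movement}

\begin{claim}\label{cl:move}
For every $t\ge1$ and every node $a$ of $G_t$, there is a node $b\in L_t$ with
\[
\Phi_t(b)-w(P_b\setminus P_a)\ge\Phi_t(a).
\]
\end{claim}

\begin{proof}
Take $y$, $\mu$ and $f$ from Claim~\ref{cl:flow}. List $L_t$ as $v_1,\dots,v_n$ so that $|P_{v_i}\cap P_a|$ is nonincreasing in $i$. Since $n\le k_t$, Lemma~\ref{lem:doubling} gives a node $b=v_j$ with
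\[
\mu_b^{1/3}\ge u+3,\qquad\text{where }u=(\mu_{v_1}+\dots+\mu_{v_{j-1}})^{1/3}.
\]
An edge $e\in P_b\setminus P_a$ has $f_e\ge\mu_b$. By (i) we get $y_e\ge u+2$, and hence
\begin{equation}\label{eq:gain}
y_e-1\ge(u+1)\frac{y_e}{1+y_e}.
\end{equation}
Now let $e\in P_a\setminus P_b$. Any path $P_{v_i}$ through $e$ shares more edges with $P_a$ than $P_b$ does, so $i<j$. Thus $f_e\le u^3$. By (i) we get $y_e\le u$, and hence
\begin{equation}\label{eq:loss}
y_e\le(u+1)\frac{y_e}{1+y_e}.
\end{equation}
Finally, $\Phi_t(b)\ge F_t(b,y)$ and $\Phi_t(a)=F_t(a,y)$, and these two values of $F_t$ differ only in the last sum of~\eqref{eq:F}. Using~\eqref{eq:gain} and~\eqref{eq:loss}, and then (ii), we obtain
\begin{align*}
\Phi_t(b)-w(P_b\setminus P_a)-\Phi_t(a)
&\ge\sum_{e\in P_b\setminus P_a}w_e(y_e-1)-\sum_{e\in P_a\setminus P_b}w_ey_e\\
&\ge(u+1)\bigl(h_y(b)-h_y(a)\bigr)\ge0.\qedhere
\end{align*}
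\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By the choice of $a_t$, Claim~\ref{cl:move} with $a=a_{t-1}$, and Claim~\ref{cl:bounds},
\[
\Phi_t(a_t)-w(P_{a_t}\setminus P_{a_{t-1}})\ge\Phi_t(a_{t-1})\ge\Phi_{t-1}(a_{t-1}).
\]
Sum over $t$ and recall that $\Phi_0(a_0)=0$. Lemma~\ref{lem:tree} and Claim~\ref{cl:bounds} then give
\[
\cost(\ALG)\le2\,\Phi_T(a_T)\le2N_T\OPT_T\le6750\cdot2^k\cdot\OPT_T.\qedhere
\]
\end{proof}

\end{document}
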